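\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Kneser}{Kneser}

\begin{document}

\title{\bf Treewidth of the Kneser Graph: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of the \emph{Kneser graph} $\Kneser(n,k)$ are the $k$-element subsets of an $n$-element set, and its edges are the disjoint pairs. Harvey and Wood proved that this graph has treewidth $\binom{n-1}{k}-1$ when $k\geq 3$ and $n\geq 4k^2-4k+3$. We give a short, self-contained proof, in which a pigeonhole argument about covers takes the place of the Kruskal-Katona Theorem. The same argument gives their multipartite extension of the Erd\H{o}s-Ko-Rado Theorem.
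\end{abstract}

\section{Introduction}
\label{section:intro}

A \emph{tree decomposition} of a graph $G$ consists of a tree $T$ and a \emph{bag} $W_x\subseteq V(G)$ for each node $x$ of $T$, subject to two conditions:
\begin{itemize}
\item for every vertex $v$, the nodes $x$ with $v\in W_x$ form a non-empty subtree $T_v$ of $T$,
\item if $v$ and $w$ are adjacent, then $T_v$ and $T_w$ share a node.
\end{itemize}
The \emph{treewidth} $\tw(G)$ is the least integer $r$ such that $G$ has a tree decomposition whose bags have size at most $r+1$. This parameter goes back to Halin \cite{Halin} and to Robertson and Seymour \cite{GMII}, and is a basic tool in structural and algorithmic graph theory.

Write $[n]:=\{1,\dots,n\}$, and call a $k$-element subset of $[n]$ a \emph{$k$-set}. In the \emph{Kneser graph} $\Kneser(n,k)$, the vertices are the $k$-sets and the edges are the disjoint pairs. Many results on set systems are statements about this graph. For example, the Erd\H{o}s-Ko-Rado Theorem \cite{EKR} says that its independence number is $\binom{n-1}{k-1}$ when $n\geq 2k$. Harvey and Wood \cite{HW} found its treewidth for $k\geq 3$ and $n\geq 4k^2-4k+3$. We give a simpler proof of their theorem, in the following marginally wider range.

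\begin{theorem}
\label{theorem:main}
If $k\geq 2$ and $n\geq 4k^2-4k+1$, then
$$\tw(\Kneser(n,k))=\binom{n-1}{k}-1.$$
\end{theorem}

The upper bound is proved in Section~\ref{section:upper} and the lower bound in Section~\ref{section:lower}. The overall plan is that of \cite{HW}: a tree decomposition with small bags yields two large families of $k$-sets with no edge between them, and all of these $k$-sets turn out to share an element. Harvey and Wood find this element through seven claims, using the Kruskal-Katona Theorem on shadows and a series of binomial estimates. We instead take a smallest set that meets every member of one family, and show by applying one counting lemma twice that it is a singleton. No outside result is used, not even the Erd\H{o}s-Ko-Rado Theorem.

Section~\ref{section:lower} also recovers the extension of the Erd\H{o}s-Ko-Rado Theorem given in \cite{HW}, again under a slightly weaker hypothesis on $n$.

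\begin{theorem}
\label{theorem:multi}
Let $k\geq 2$, $p\in[\frac23,1)$ and $n\geq \max(4,\frac{1}{1-p})\,k(k-1)+1$. Let $H$ be a complete multipartite graph in which every colour class has at most $p|V(H)|$ vertices. If the complement of $\Kneser(n,k)$ contains $H$, then $|V(H)|\leq\binom{n-1}{k-1}$.
\end{theorem}

Liu, Cao and Lu \cite{LCL} carried the shadow method over to generalised Kneser graphs. Metsch \cite{Metsch} simplified their argument and removed the shadows, but for $\Kneser(n,k)$ his criterion requires $n\geq 3k^2(k-1)+1$. The statement about set systems that we need, Lemma~\ref{lemma:key}, is not new. Huang \cite[proof of Theorem~1.1]{Huang} obtained a stronger form by shifting and induction, and Frankl and Kupavskii \cite{FK} derived sharp results of this kind from a theorem of M\"ors \cite{Mors} on shadows. Quoting such a result would even lower the constant $4$ in Theorem~\ref{theorem:main}, but would leave the work in the citation. Our contribution is a proof, a few lines long, in the range that Theorem~\ref{theorem:main} requires.

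\section{Basic Definitions and Preliminaries}
\label{section:prelim}

Throughout Sections~\ref{section:prelim}--\ref{section:lower}, fix $k\geq 2$ and $n\geq 4k^2-4k+1$, and let
$$G:=\Kneser(n,k),\qquad m:=\binom{n-1}{k-1},\qquad q:=\frac{k(k-1)}{n-1}.$$
So each element of $[n]$ lies in exactly $m$ vertices of $G$, and the hypothesis on $n$ says that $q\leq\frac14$.

Our first lemma is a version of the separator theorem of Robertson and Seymour \cite{GMII}, with the standard proof by orienting the tree.

\begin{lemma}
\label{lemma:tree}
Suppose that $G$ has a tree decomposition in which every bag omits more than $m$ vertices. Then there are disjoint sets $A,B\subseteq V(G)$, with no edge between them, such that $|A|,|B|>m/3$ and $|A|+|B|>m$.
\end{lemma}

\begin{proof}
We may assume that the tree $T$ has maximum degree at most $3$, since a node of degree $d\geq 4$ can be replaced by a path of $d$ nodes, each carrying the same bag and each attached to one of the $d$ old neighbours.

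For adjacent nodes $x$ and $y$, let $V_{xy}$ be the set of vertices $v$ such that $T_v$ lies in the component of $T-xy$ containing $y$. Every vertex outside $W_x$ is in $V_{xy}$ for some neighbour $y$ of $x$. Hence each node $x$ can choose a neighbour $y$ with $|V_{xy}|>m/3$. Since $T$ has more nodes than edges, some two nodes $x$ and $y$ choose each other. Let $A:=V_{xy}$ and $B:=V_{yx}$. If $v\in A$ and $w\in B$, then $T_v$ and $T_w$ share no node, so $v$ and $w$ are distinct and non-adjacent. If $v\notin W_x$, then $T_v$ does not use the edge $xy$, so $v\in A\cup B$. Thus $|A|+|B|>m$.
\end{proof}

Two families $A$ and $B$ of $k$-sets are \emph{cross-intersecting} if every member of $A$ meets every member of $B$; that is, if $G$ has no edge between them. A \emph{cover} of a family is a subset of $[n]$ that meets each of its members. For a family $B$ and a set $S\subseteq[n]$, let $B_S:=\{v\in B: S\subseteq v\}$, and write $B_i$ for $B_{\{i\}}$.

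The second lemma says that an element lying in many members of one family extends to a small cover of the other. The idea is the branching argument of Erd\H{o}s and Lov\'asz \cite{EL}; see \cite{FLW} for a recent use with cross-intersecting families. We phrase it as the choice of a maximal set, as is usual in work on spread families \cite{ALWZ}.

\begin{lemma}
\label{lemma:cover}
Let $A$ and $B$ be cross-intersecting, let $i\in[n]$, and let $t$ be a positive integer. If $|B_i|>q^t m$, then $A$ has a cover $S$ with $i\in S$ and $|S|\leq t$.
\end{lemma}

\begin{proof}
Let $S\subseteq[n]$ be maximal subject to $i\in S$ and $|B_i|\leq k^{|S|-1}|B_S|$. (The set $\{i\}$ satisfies both conditions.) Suppose that some $v\in A$ is disjoint from $S$. Every member of $B_S$ meets $v$, so $|B_S|\leq k|B_{S\cup\{j\}}|$ for some $j\in v$, contrary to maximality. Hence $S$ is a cover of $A$.

Let $s:=|S|$. Since $B_S$ is non-empty, $s\leq k$, and
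$$q^t m<|B_i|\leq k^{s-1}\binom{n-s}{k-s}=m\prod_{r=1}^{s-1}\frac{k(k-r)}{n-r}\leq q^{s-1}m.$$
As $q<1$, it follows that $s\leq t$.
\end{proof}

\section{Upper Bound for Treewidth}
\label{section:upper}

For completeness we include the construction of Harvey and Wood \cite{HW}.

\begin{lemma}
\label{lemma:upper}
$\tw(G)\leq\binom{n-1}{k}-1$.
\end{lemma}

\begin{proof}
The vertices containing the element $n$ form an independent set $I$. Take a star with one leaf for each $v\in I$. The bag at that leaf consists of $v$ and its neighbours, and the bag at the centre is $V(G)-I$. A vertex of $I$ lies in exactly one bag, and every other vertex lies in the central bag, so each $T_v$ is a subtree. An edge with an end in $I$ lies in a leaf bag, and every other edge lies in the central bag. So this is a tree decomposition. The central bag has size $\binom{n-1}{k}$, and each leaf bag has size $\binom{n-k}{k}+1\leq\binom{n-1}{k}$, since $k\geq 2$.
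\end{proof}

\section{Separations of the Kneser Graph}
\label{section:lower}

Both theorems rest on the next lemma, which rules out the sets provided by Lemma~\ref{lemma:tree}.

\begin{lemma}
\label{lemma:key}
If $A$ and $B$ are disjoint cross-intersecting families with $|A|,|B|>qm$, then $|A|+|B|\leq m$.
\end{lemma}

\begin{proof}
Suppose that $|A|+|B|>m$. By symmetry we may assume that $|A|>m/2$. Let $C$ be a smallest cover of $B$, and let $t:=|C|\geq 1$. Since $q\leq\frac14$ and $t\leq 4^{t-1}$, some $i\in C$ satisfies
$$|B_i|\geq\frac{|B|}{t}>\frac{qm}{t}\geq q^t m.$$
By Lemma~\ref{lemma:cover}, $A$ has a cover $S$ with $i\in S$ and $|S|\leq t$.

If $t=1$, then $S=C=\{i\}$. So every member of $A\cup B$ contains $i$, and $|A|+|B|=|A\cup B|\leq m$, a contradiction. If $t\geq 2$, then $2t\leq 4^{t-1}$, so some $j\in S$ satisfies
$$|A_j|\geq\frac{|A|}{t}>\frac{m}{2t}\geq q^{t-1}m.$$
By Lemma~\ref{lemma:cover} with $A$ and $B$ exchanged, $B$ has a cover of size at most $t-1$. This contradicts the choice of $C$.
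\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\tw(G)<\binom{n-1}{k}-1$, then $G$ has a tree decomposition in which every bag omits more than $\binom nk-\binom{n-1}{k}=m$ vertices. Lemma~\ref{lemma:tree} gives disjoint cross-intersecting families $A$ and $B$ with $|A|,|B|>m/3>qm$ and $|A|+|B|>m$, contrary to Lemma~\ref{lemma:key}. Together with Lemma~\ref{lemma:upper}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:multi}]
The hypothesis on $n$ says that $q\leq\min(\frac14,1-p)$. Suppose that $h:=|V(H)|>m$. Add colour classes to a set $A$, largest first, stopping as soon as $|A|\geq(1-p)h$. Either $A$ is a single class, or every class is smaller than $(1-p)h$ and so $|A|<2(1-p)h$. In both cases $|A|\leq ph$. Hence $A$ and $B:=V(H)-A$ each have at least $(1-p)h>qm$ members. They are cross-intersecting, because vertices in different colour classes are non-adjacent in $G$. Lemma~\ref{lemma:key} now gives $h\leq m$, a contradiction.
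\end{proof}

\section{Open Questions}

As far as we know, the following conjecture is still open.

\begin{conjecture}[Harvey and Wood \cite{HW}]
\label{conjecture:full}
The formula $\tw(\Kneser(n,k))=\binom{n-1}{k}-1$ holds whenever $k\geq 2$ and $n\geq 3k$.
\end{conjecture}

A proof will need more from the tree decomposition than Lemma~\ref{lemma:tree} provides, as examples of the kind in \cite{Huang,FK} show. Fix a $k$-set $w$ not containing $n$. Let $B$ consist of the $k$-sets that contain $n$ and meet $w$, and let $A$ consist of $w$ and the remaining $k$-sets that contain $n$. Then $A$ and $B$ are disjoint and cross-intersecting, $|A|+|B|=m+1$, and
$$\frac{|A|-1}{m}=\prod_{r=1}^{k-1}\Bigl(1-\frac{k}{n-r}\Bigr),$$
where again $m=\binom{n-1}{k-1}$. For $n=k^2$ this product tends to $1/e$ as $k\to\infty$. Since $\frac13<\frac1e<\frac23$, the sets described in Lemma~\ref{lemma:tree} really do exist in $\Kneser(k^2,k)$ for large $k$. It would already be interesting to prove Conjecture~\ref{conjecture:full} for $n\geq ck$, with $c$ an absolute constant.

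\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Ann. of Math.}, 194:795--815, 2021.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FK}
P.~Frankl and A.~Kupavskii.
Sharp results concerning disjoint cross-intersecting families.
arXiv:1905.08123, 2019.

\bibitem{FLW}
P.~Frankl, L.~Lin and H.~Wu.
On the product of cross-intersecting families with small covering number.
arXiv:2606.01798, 2026.

\bibitem{Halin}
R.~Halin.
$S$-functions for graphs.
\emph{J. Geometry}, 8:171--186, 1976.

\bibitem{HW}
D.~J. Harvey and D.~R. Wood.
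Treewidth of the Kneser graph and the Erd\H{o}s-Ko-Rado theorem.
\emph{Electron. J. Combin.}, 21(1):P1.48, 2014.
Statements are quoted from the preprint arXiv:1310.5400 of October 2013.

\bibitem{Huang}
H.~Huang.
Two extremal problems on intersecting families.
arXiv:1804.11269, 2018.

\bibitem{LCL}
K.~Liu, M.~Cao and M.~Lu.
Treewidth of the generalized Kneser graphs.
\emph{Electron. J. Combin.}, 29(1):P1.57, 2022.

\bibitem{Metsch}
K.~Metsch.
On the treewidth of generalized Kneser graphs.
\emph{Australas. J. Combin.}, 86(3):477--486, 2023.

\bibitem{Mors}
M.~M\"ors.
A generalization of a theorem of Kruskal.
\emph{Graphs Combin.}, 1:167--183, 1985.

\bibitem{GMII}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms}, 7(3):309--322, 1986.

\end{thebibliography}

\end{document}
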